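\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\supp}{\operatorname{supp}}

\title[Optimal $\epsilon$-regularity in the $d_p$ distance]{Optimal $\epsilon$-regularity in the $d_p$ distance from a local entropy lower bound}
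\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Naber and Neumayer proved that a complete manifold of bounded curvature, whose scalar curvature and entropy are at least $-\delta$, is locally $\e$-close to Euclidean space in the $d_p$ distance, for some non-explicit $\delta=\delta(n,\e,p)$. We determine how $\delta$ depends on $p$. Apart from a smallness condition that does not involve $p$, one needs nothing in dimension two, $p\delta\le c\e$ in dimension three, and $p^2\delta\le c(n)$ in dimensions $n\geq 4$. Examples show that these conditions are optimal up to the value of $c$.

The theorem holds under an entropy bound on a single $d_p$ ball. No lower bound on scalar curvature, no curvature bound and no completeness are required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\epsilon$-regularity theorem says that a space on which some invariant is almost Euclidean is itself almost Euclidean. When the invariant is Perelman's entropy, one has to choose the meaning of the conclusion with care. Lee, Naber and Neumayer \cite{LNN} found that geodesic distances can collapse while the entropy and the scalar curvature stay almost nonnegative. They replaced the geodesic distance by the following family of distances.

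\begin{definition}[$d_p$ distance \cite{LNN}]
Let $(M^n,g)$ be a connected Riemannian manifold and $p\in(n,\infty]$. Set
\[
d_{p,g}(x,y)=\sup\big\{|u(x)-u(y)| : u\in W^{1,p}_{loc}\cap C^0,\ \|\na u\|_{L^p(M)}\le 1\big\},
\]
and let $\B_{p,g}(x,r)$ be the corresponding open ball.
\end{definition}

The geodesic distance is $d_\infty$, so the size of the usable exponents $p$ measures how much metric geometry the entropy controls. The main theorem of \cite{LNN} states that for $\e>0$ and $n+1\le p<\infty$ there is $\delta(n,\e,p)>0$ with the following property. If $(M,g)$ is complete with bounded curvature, $R\geq-\delta$ and $\nu(g,2)\geq-\delta$, then \eqref{eq:GH} and \eqref{eq:vol} below hold at every point. The proof gives no rate for $\delta$. The same paper shows that $\delta$ must tend to zero as $p\to\infty$ when $n\geq4$.

In this paper we find the optimal relation between $\delta$ and $p$ in every dimension. We also show that the only hypothesis needed is the entropy bound, and that it is needed only locally.

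\subsection{Main $\epsilon$-Regularity Theorem}
For $\varphi\in C_c^\infty(M)$ and $\tau>0$, Perelman's functional \cite{Pe} is
\[
\W(g,\varphi,\tau)=\int_M\Big(\tau\big(4|\na\varphi|^2+R\varphi^2\big)-\varphi^2\log\varphi^2-\big(n+\tfrac n2\log4\pi\tau\big)\varphi^2\Big)\,d\vol_g .
\]
For an open set $U\subset M$, the local entropy $\nu(U,g,T)$ is the infimum of $\W(g,\varphi,\tau)$ over $0<\tau\le T$ and $\varphi\in C^\infty_c(U)$ with $\|\varphi\|_{L^2}=1$. On a complete manifold of bounded curvature, $\nu(M,g,T)$ is the usual $\nu(g,T)$. Our hypothesis at a point $x\in M$ is that, for some $q\in[n+1,\infty]$,
\begin{equation}\label{eq:H}
U=\B_{q,g}\big(x,\Lambda\log\tfrac1\delta\big)\ \text{ has compact closure, and }\ \nu(U,g,1)\geq-\delta .
\end{equation}
Here $\Lambda=\Lambda(n)$ is a constant fixed in Proposition \ref{prop:exist}.

\begin{theorem}[$\epsilon$-Regularity Theorem]\label{thm:main}
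For $n\geq2$ there is $c=c(n)>0$, and for $\e\in(0,1)$ there is $\delta_0=\delta_0(n,\e)>0$, such that the following holds. Let $p\in[n+1,\infty]$ and $0<\delta\le\delta_0$ satisfy
\begin{equation}\label{eq:range}
\begin{cases}
\text{no further condition}&\text{if } n=2,\\
p\,\delta\le c\,\e&\text{if } n=3,\\
p^2\delta\le c&\text{if } n\geq4 .
\end{cases}
\end{equation}
Let $(M^n,g)$ be a Riemannian manifold, not necessarily complete, for which \eqref{eq:H} holds at $x$. Then
\begin{equation}\label{eq:GH}
d_{GH}\Big(\big(\B_{p,g}(x,1),d_{p,g}\big),\big(\B_{p,euc}(0,1),d_{p,euc}\big)\Big)\le\e,
\end{equation}
and for all $0<r\le1$,
\begin{equation}\label{eq:vol}
(1-\e)|\B_{p,euc}(0,r)|\le\vol_g\big(\B_{p,g}(x,r)\big)\le(1+\e)|\B_{p,euc}(0,r)| .
\end{equation}
\end{theorem}

\begin{remark}
Taking $q=\infty$, we see that \eqref{eq:H} holds at every point of every complete manifold with $\nu(M,g,1)\geq-\delta$. Thus Theorem \ref{thm:main} contains the theorem of \cite{LNN}. Taking $q=p$ gives a local statement that does not refer to geodesic balls. The possibility of a local version is mentioned in \cite{LNN}.
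\end{remark}

\begin{remark}
For surfaces the exponent $p=\infty$ is allowed, so geodesic balls are Gromov--Hausdorff close to Euclidean ones.
\end{remark}

The proof uses a chart in which the logarithm of the metric is exponentially integrable, at the rate $\delta^{-1/2}$. We write $B_K$ for the Euclidean ball of radius $K$ about the origin.

\begin{theorem}[Estimates for the metric coefficients]\label{thm:chart}
Let $K\geq1$, let $\delta\le\delta(n,K)$, and assume \eqref{eq:H}. Then there are a smooth embedding $\phi:B_K\to M$ with $\phi(0)=x$ and a continuous function $D\geq0$ such that, with $C=C(n,K)$,
\begin{equation}\label{eq:exp}
e^{-2D}g_{euc}\le\phi^*g\le e^{2D}g_{euc},\qquad \int_{B_K}\exp\Big(\frac{D}{C\sqrt\delta}\Big)\,dz\le C .
\end{equation}
\end{theorem}

This reaches exponents $p\le c\delta^{-1/2}$, which suffices for $n\geq4$. Dimensions two and three need a further argument. We join $\phi^*g$ to an almost flat metric by a path $h_t$ with $\iint|\pa_th_t|^2\le C\delta$, where $h_t$ is smooth at scale $\sqrt t$. The length of a shortest curve then depends on a tube of cross section $t^{(n-1)/2}$. The integral $\int_0 t^{-(n-1)/2}dt$ converges if $n=2$ and diverges only logarithmically if $n=3$. In the latter case we make up for the lost length with a weight that is bounded in $L^p$.

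\subsection{Examples and Counter-Examples}
The conditions \eqref{eq:range} cannot be improved. The powers of $p$ cannot be improved even under all the hypotheses of \cite{LNN}.

\begin{theorem}[Optimality]\label{thm:ex}
In each of the following cases there is a complete metric $g$ of bounded curvature on $\R^n$ for which \eqref{eq:GH} fails at the origin, and which satisfies $\nu(\R^n,g,T)\geq-\delta$ for all $T$.
\begin{enumerate}
\item $n\geq4$, $\e=\frac1{400}$, $p_0(n)\le p<\infty$ and $\delta=C(n)/p^2$. Here $R_g>0$.
\item $n=3$, $\e=\frac1{400}$, $p_0\le p<\infty$ and $\delta=C/p$. Here $R_g>0$.
\item $n=3$, $0<\e\le\frac1{400}$, $p_0(\e)\le p<\infty$ and $\delta=1000\,\e/p$.
\end{enumerate}
\end{theorem}

We do not determine the best constant $c(n)$. The number $\delta_0(n,\e)$ comes from a compactness argument and is not explicit.

\subsection{Related Results}
Neumayer \cite{Ne} obtained bi-H\"older charts for geodesic balls by adding an almost Euclidean upper volume bound to the hypotheses of \cite{LNN}. Kazaras and Xu \cite{KX} produced the collapse of distances in dimension three under almost nonnegative scalar curvature. Buzano and Wang \cite{BW} showed that the round sphere is Gromov--Hausdorff stable with respect to the entropy if $n=2$, and is not if $n\geq3$. Our examples are warped products modelled on those of \cite{LNN,KX}; what is new is the sharp estimate of their entropy.

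Curvature estimates from small entropy are due to Perelman \cite{Pe}, Hein and Naber \cite{HN} and Wang \cite{Wa}. See Cheng \cite{Ch} for incomplete manifolds, and Huang and Peng \cite{HP} for complete flows of unbounded curvature. We borrow the following ideas. Pulling back the flow by the gradient of a potential is from \cite{Pe}. Differences of conjugate heat kernel potentials are used as splitting functions by Bamler \cite{Ba}, and with linear control by the entropy by Gianniotis \cite{Gi}. The construction of a local flow on dyadic time intervals follows Hochard \cite{Ho} and Simon and Topping \cite{ST}. Averaging over a tube to control distances along a flow appears in work of Streets \cite{St}.

\section{Preliminaries}

\subsection{Conventions}
Constants $C$ depend only on $n$, and also on a radius $K$ and an order of differentiation $k$ when these appear. We always assume that $\delta$ is small in terms of the same quantities. We write $\Psi$ for a quantity that tends to zero with $\delta$ when these are fixed. Only finitely many derivatives, depending on $n$, are ever used. We fix
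\[
\beta=\tfrac1{100},\qquad \lambda=10^{-6}n^{-2},\qquad L=1000\log\tfrac1\delta .
\]

\subsection{Ricci flows}
Let $g(t)$, $t\in[0,T]$, be a Ricci flow on a manifold $N$, smooth up to $t=0$ and not necessarily complete.

\begin{definition}
The point $(x,T)$ is \emph{admissible} if $V=B_{g(T)}(x,L\sqrt T)$ has compact closure and
\begin{enumerate}
\item[(i)] $\nu(V,g(0),T)\geq-\delta$;
\item[(ii)] $|\Rm|\le\lambda/t$ on $V\times(0,T]$;
\item[(iii)] $\vol_{g(t)}B_{g(t)}(y,\sqrt t)\geq\frac12\omega_nt^{n/2}$ whenever $0<t\le T$ and this ball lies in $V$.
\end{enumerate}
\end{definition}

This notion is invariant under parabolic rescaling. By (ii), $|\Ric|$ and $|R|$ are at most $\beta/t$. Hence
\begin{equation}\label{eq:dist}
\text{in $V$, lengths and volumes at times $s\le t$ differ by a factor of at most $(t/s)^\beta$.}
\end{equation}
Since $(3/4)^{1/2-\beta}<9/10$, it follows that
\begin{equation}\label{eq:hered}
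(x,1)\text{ admissible},\ \ y\in B_{g(1)}(x,\tfrac L{10}),\ \ T\le\tfrac34\quad\Longrightarrow\quad (y,T)\text{ admissible}.
\end{equation}
We say that the flow has \emph{bounded geometry at scale $r$} where $\inj\geq r/C$ and $|\na^k\Rm|\le Cr^{-2-k}$. If $(x,1)$ is admissible, then $g(t)$ has bounded geometry at scale $\sqrt t$ on $B_{g(1)}(x,3L/4)$. This follows from Shi's local estimates \cite{Shi} and from \cite{CGT}.

To start and extend flows we use Hochard's conformal completion, in the form \cite[Lemma 4.3]{ST}, followed by Shi's existence theorem \cite{Shi}. Together they give the following.

\begin{lemma}\label{lem:hochard}
Let $O$ be an open subset of a Riemannian manifold $(N,h)$ and $r>0$. Suppose that for all $y\in O$ we have $B_h(y,r)\Subset N$, $\inj(y)\geq r$ and $|\Rm|(y)\le r^{-2}$. Then on $\{y: B_h(y,2r)\Subset O\}$ there is a Ricci flow starting at $h$, defined for a time $r^2/C$, with $|\Rm|\le Cr^{-2}$.
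\end{lemma}

\subsection{The conjugate heat equation}
Let $\tau=1-t$, and let $w=(4\pi\tau)^{-n/2}e^{-f}$ solve the conjugate heat equation $(\pa_t+\Delta-R)w=0$. Equivalently,
\begin{equation}\label{eq:f}
\pa_tf=-\Delta f+|\na f|^2-R+\frac n{2\tau}.
\end{equation}
Put
\[
\Phi=\Ric+\na^2f-\frac g{2\tau},\qquad P=\tau(2\Delta f-|\na f|^2+R)+f-n,\qquad \LL=\pa_t+\Delta-2\na_{\na f}.
\]
Then $(\pa_t+\Delta-R)(wY)=w\LL Y$ for every function $Y$. With $\Delta_L$ the Lichnerowicz Laplacian, we have
\begin{equation}\label{eq:ids}
\LL P=2\tau|\Phi|^2,\qquad dP=2\tau\big(\operatorname{div}\Phi-\Phi(\na f,\cdot)\big),\qquad(\pa_t-\Delta_L)(\tau\Phi)=-\na^2P .
\end{equation}
The first identity is \cite[Proposition 9.1]{Pe}. The second follows from the contracted Bianchi identity. For the third, apply $\pa_t-\Delta_L$ to $\tau\Ric+\na^2(\tau f)-g/2$. This operator sends $\Ric$ to $0$, $g$ to $-2\Ric$, and $\na^2u$ to $\na^2(\pa_t-\Delta)u$, while \eqref{eq:f} gives $(\pa_t-\Delta)(\tau f)=-P-n/2$.

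Suppose that the geometry is bounded at scale $r$ on $B\times[t,t']$, where $B=B_{g(t)}(y,r)$, and that $w\geq0$ solves the conjugate heat equation there. Assume that either $t'=t+r^2/10$, or $t'$ is smaller and $w(\cdot,t')=0$ on $B$. Then at $(y,t)$,
\begin{equation}\label{eq:local}
w+r|\na w|+r^2|\na^2w|+r^2\frac{|\na w|^2}{w}\le Cr^{-n}\sup_{s\in[t,t']}\int_Bw\,d\vol_{g(s)} .
\end{equation}
For the first three terms this is the standard local parabolic estimate. The last term is covered by the elementary inequality $|\na w|^2\le Cw\|w\|_{C^2}$ at the center of a unit ball, which holds for nonnegative functions.

\section{Integral estimate for the soliton defect}

The goal of this section is a local form of Perelman's monotonicity formula. We cannot use a single cutoff function, because we have no control yet on its gradient at time zero. Instead we cut off once at each dyadic scale, on a slowly growing domain.

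\begin{proposition}\label{prop:energy}
Let $(x,1)$ be admissible, $y\in B_{g(1)}(x,2)$ and $V'=B_{g(1)}(x,L/100)$. There is a positive solution $w$ of the conjugate heat equation on $V'\times[0,1)$, of mass at most $1$ at each time, such that
\begin{gather}
\int_0^1\!\!\int_{V'}\tau|\Phi|^2w\,d\vol_{g(t)}\,dt\le\delta,\label{eq:energy}\\
\Big|\int\zeta w\,d\vol_{g(t)}-\zeta(y)\Big|\le\tau\sup_{V'\times[t,1]}|\Delta\zeta|\qquad\text{for all }\zeta\in C_c^\infty(V').\label{eq:conc}
\end{gather}
\end{proposition}

We say that such a solution is \emph{based at $y$}.

\begin{proof}
\emph{Step 1: Cutoff functions.} Choose a smooth connected domain $\Omega$ between $B_{g(1)}(x,L/2)$ and $B_{g(1)}(x,2L/3)$. Let $r_k=2^{-k}$. Since the flow is smooth up to $t=0$, there is $k_*\geq1$ such that the geometry is bounded at scale $r_{k_*}$ near $\overline\Omega$ at all times. For small $s>0$ put
\[
t_0=1-s,\qquad t_k=r_k^2\quad(1\le k\le k_*),\qquad t_{k_*+1}=0 .
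\]
On $I_k=[t_{k+1},t_k]$ the geometry near $\overline\Omega$ is bounded at scale $r_k$.

Let $L_k=2^{k/2}L/100$ and $Z_0=\overline{B_{g(1)}(x,3)}$. Suppose that the compact set $Z_k$ has been defined. Smoothing with a partition of unity, we find a function $\varrho_k$ near $\overline\Omega$ with
\[
\big|\varrho_k-r_k^{-1}d_{g(r_k^2)}(\cdot,Z_k)\big|\le1,\qquad r_k|\na\varrho_k|+r_k^2|\na^2\varrho_k|\le C\quad\text{for }t\in I_k .
\]
Let $\chi_k=\chi(\varrho_k-L_k)$, where $\chi:\R\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $Z_{k+1}=\supp\chi_k$. Then $\chi_k=1$ on $Z_k\cup V'$. Since $\sum_k(L_k+3)r_k^{1-2\beta}<L/10$, \eqref{eq:dist} shows that all $Z_k$ lie in $B_{g(1)}(x,L/4)$.

\emph{Step 2: Solutions and their tails.} Let $\varphi_0$ be supported in $Z_0$, with $\varphi_0^2$ a truncated Gaussian $e^{-d(y,\cdot)^2/4s}$ for the metric $g(t_0)$, normalized to have mass one. A computation in normal coordinates gives $\W(g(t_0),\varphi_0,s)\to0$ as $s\to0$.

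Given $\varphi_k$ supported in $Z_k$, let $w_k$ solve the conjugate heat equation on $\Omega\times I_k$ with zero boundary values and $w_k(t_k)=\varphi_k^2$. It is positive for $t<t_k$, so $\varphi_{k+1}=\chi_k\sqrt{w_k(t_{k+1})}$ is smooth. All masses are at most one. The boundary flux has a favourable sign, so
\[
-\frac d{dt}\int e^{\varrho_k}w_k\le\int w_k\,\Delta e^{\varrho_k}\le Cr_k^{-2}\int e^{\varrho_k}w_k .
\]
Thus $\int e^{\varrho_k}w_k\le C$ on $I_k$. On an $r_k$-ball centered on $\supp d\chi_k$, the solution therefore has mass at most $Ce^{-L_k}$, and it vanishes at time $t_k$. Now
\[
Pw=\tau\Big(-2\Delta w+\frac{|\na w|^2}w+Rw\Big)-w\log w-\big(n+\tfrac n2\log4\pi\tau\big)w .
\]
Hence \eqref{eq:local} gives
\begin{equation}\label{eq:tail}
w_k+|Pw_k|\le Cr_k^{-n-2}e^{-L_k/2}(1+|\log\tau|)\qquad\text{on }\supp d\chi_k\times I_k .
\end{equation}

\emph{Step 3: The entropy drop.} Let $\W_k=\W(g(t_k),\varphi_k,1-t_k)$. By \eqref{eq:ids} and integration by parts, a positive solution $w$ satisfies
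\begin{gather*}
\frac d{dt}\int\chi_k^2Pw=\int2\tau|\Phi|^2w\chi_k^2-\int Pw\,\Delta\chi_k^2,\\
\W(g(t),\chi_k\sqrt w,\tau)=\int\chi_k^2Pw+\int\big(4\tau|\na\chi_k|^2-\chi_k^2\log\chi_k^2\big)w .
\end{gather*}
Apply these to $w_k+\eta w'$, where $w'$ is a solution that is positive on $Z_{k+1}\times I_k$, and let $\eta\to0$. We use dominated convergence at time $t_k$ and Fatou's lemma for the term with $\Phi$. By volume comparison and \eqref{eq:dist}, $\vol_{g(t)}\Omega\le Cr_k^{-1}L^ne^{L/1000}$ on $I_k$. Together with \eqref{eq:tail}, this yields
\begin{equation}\label{eq:slab}
\int_{I_k}\!\int_{V'}2\tau|\Phi|^2w_k\le\W_k-\W_{k+1}+Cr_k^{-n-3}L^ne^{L/1000-L_k/2}.
\end{equation}

\emph{Step 4: Conclusion.} The error terms in \eqref{eq:slab} sum to at most $Ce^{-L/500}=C\delta^2\le\delta$. If $m\le1$ is the mass of $\varphi_{k_*+1}^2$, then (i) gives $\W_{k_*+1}\geq-m\delta-m\log m\geq-\delta$. On $V'$ the $w_k$ fit together to a smooth solution $w^s$ on $[0,1-s]$, and $\iint2\tau|\Phi|^2w^s\le2\delta+\W_0$.

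By the mass bound, a subsequence of $w^s$ converges smoothly on $V'\times[0,1)$ as $s\to0$. The identity $\frac d{dt}\int\zeta w^s=-\int w^s\Delta\zeta$ gives \eqref{eq:conc} for the limit. The limit is therefore positive by the strong maximum principle, and it satisfies \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:compact}
Fix $K$, $k$ and $\eta>0$. Let $(x,1)$ be admissible with $\delta\le\delta(n,K,k,\eta)$, and let $w$ be based at $y$. Then $\inj_{g(1)}(x)>K$, and in normal coordinates $z$ for $g(1)$ at $x$,
\[
\|g(t)-g_{euc}\|_{C^k(B_K)}\le\eta\quad(\eta\le t\le1),\qquad \Big\|f-\frac{|z-y|^2}{4\tau}\Big\|_{C^k(B_K)}\le\eta\quad(\eta\le t\le1-\eta).
\]
\end{lemma}

\begin{proof}
Take a sequence with $\delta\to0$, so that $L\to\infty$. By the local form of Hamilton's compactness theorem \cite{Ham}, a subsequence converges smoothly to a complete flow on $(0,1]$ with $|\Rm|\le\lambda/t$. By \eqref{eq:local} the solutions $w$ subconverge for $t<1$. By \eqref{eq:conc} the limit is positive and tends to the Dirac mass at $y$ as $t\to1$. By \eqref{eq:energy} it has $\Phi=0$.

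In particular $\na^2f$ is bounded on compact time intervals, so the flow of $-\na f$ is complete. It pulls $\tau^{-1}g(t)$ back to a fixed metric. Hence $\tau\sup|\Rm|$ is constant, and letting $t\to1$ shows that the limit is flat. As $\na^2f=g/2\tau$, it is $\R^n$, and $w$ is the Gaussian centered at $y$. The lemma follows by contradiction.
\end{proof}

When $(x,1)$ is admissible, we use these coordinates to identify $B_{g(1)}(x,K)$ with $B_K$.

\section{Scale invariant estimates}

Throughout this section $(x,1)$ is admissible. We turn \eqref{eq:energy} into pointwise bounds of size $\sqrt\delta/t$, first for the curvature and then for $\Phi$.

\subsection{The curvature}

\begin{lemma}[Mean value inequality]\label{lem:mv}
Let $y\in B_K$, $t\le\frac23$ and $Q=B_{g(t)}(y,\sqrt t)\times[\frac9{10}t,\frac{11}{10}t]$. Suppose that $|\na^jf|\le C_jt^{-j/2}$ on $Q$ for $j\geq1$. Then, with $C$ depending also on the $C_j$,
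\[
t^k|\na^k\Phi|^2w\,(y,t)\le Ct^{-1-n/2}\iint_Q|\Phi|^2w .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:f}, $w$ varies by a bounded factor on $Q$, so we may ignore it. Let $\omega=\tau^{-1}dP$. By \eqref{eq:ids},
\begin{align*}
(\pa_t-\Delta_L-\tau^{-1})\Phi&=-\na\omega,\\
(\pa_t+\Delta-\Ric-\tau^{-1})\omega&=2\,d\big(\omega(\na f)\big)+2\,d\langle\Phi,\Phi\rangle .
\end{align*}
Rescale $Q$ to unit size, and regard one factor of $\langle\Phi,\Phi\rangle$ as a coefficient. We obtain a forward and a backward linear parabolic equation, coupled through terms of order at most one. All coefficients have bounded derivatives.

Write $\|\cdot\|_j$ for the $L^2_tH^j_z$ norm. The interior energy estimate for each equation gives
\[
\|(\Phi,\omega)\|_{j+1}\le C\|(\Phi,\omega)\|_j\qquad(j\geq-1),
\]
with a slightly smaller cylinder on the left. The second identity in \eqref{eq:ids} gives $\|\omega\|_{-1}\le C\|\Phi\|_0$. So all spatial derivatives of $\Phi$ and $\omega$ are bounded in $L^2$ by $C\|\Phi\|_0$. The equations give the same for their first time derivatives, and the Sobolev inequality completes the proof.
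\end{proof}

\begin{proposition}\label{prop:curv}
On $B_{g(1)}(x,L/10)\times(0,\frac12]$ we have $|\na^k\Rm|\le C\sqrt\delta\,t^{-1-k/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:hered} and rescaling, it suffices to prove the bound at $(x,\frac23)$. Let $f_0,f_1,\dots,f_n$ be the potentials of solutions based at $0,e_1,\dots,e_n$, and let $b_i=f_i-f_0$. Then $\na^2b_i=\Phi_i-\Phi_0$. By Lemmas \ref{lem:compact} and \ref{lem:mv} and \eqref{eq:energy}, this tensor and its derivatives are at most $C\sqrt\delta$ near $(x,\frac23)$. By the Ricci identity the same holds for $\Rm(\cdot,\cdot)\na b_i$. By Lemma \ref{lem:compact}, the fields $\na b_i$ are $C^k$-close to the frame $-e_i/2\tau$. The bound follows.
\end{proof}

\subsection{The soliton defect}
From now on $w$ is based at $x$. Since $K$ is arbitrary, we may use each estimate on a larger ball when proving the next one.

\begin{lemma}\label{lem:barrier}
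We have $w\geq t^\beta/C$ on $B_K\times(0,\frac12]$. Moreover, let $t_0\le\frac12$, $j\geq\frac12$ and $A_1,A_2\geq0$. Let $Y$ be the norm of a smooth tensor on $B_{K+1}\times(0,t_0]$ with
\[
Y\le A_2t^{-2n},\qquad \LL Y\geq-\frac{2\beta}tY-A_1t^{-1-j}\quad\text{where }Y>0 .
\]
Then $Y\le4A_1t^{-j}+CA_2t^{-4\beta}$ on $B_K\times(0,t_0]$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(B_{K+1})$ with $0\le\eta\le1$ and $\eta=1$ on $B_K$. By \eqref{eq:dist}, $|\na\eta|\le Ct^{-\beta}$. Integrating $\pa_t\na^2\eta=\na\Ric*\na\eta$ from time $1$ gives $|\na^2\eta|\le Ct^{-1/2-\beta}$. For a large constant $A=A(n,K)$, it follows that
\begin{equation}\label{eq:bar}
(\pa_t+\Delta)(\eta+At^{1/4})\geq0,\qquad(\pa_t+\Delta)(\eta+At^{1/4})^{-12n}\le0 .
\end{equation}
Indeed, $\frac A4t^{-3/4}$ dominates $|\Delta\eta|+(12n+1)|\na\eta|^2t^{-1/4}$. We use the maximum principle backward in time.

Choose $t_1$ with $At_1^{1/4}=\frac12$. For $t_1\le t\le\frac12$ we have $w\geq1/C$ on $B_{K+1}$ by Lemma \ref{lem:compact}. For $t\le t_1$, note that $(\pa_t+\Delta)(t^{-\beta}w)\le0$. Comparison gives $t^{-\beta}w\geq C^{-1}(\eta+At^{1/4}-\frac12)$, which proves the first claim.

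For the second claim let $Z=t^{3\beta}w\,(Y-4A_1t^{-j})$. Since $4j\geq1+8\beta$ and $|R|\le\beta/t$, we have $(\pa_t+\Delta)Z\geq0$ where $Z>0$. By \eqref{eq:local}, $Z\le CA_2t^{-3n}$. So the inequality $Z\le CA_2(\eta+At^{1/4})^{-12n}$ holds on the lateral boundary. If $t_0=\frac12$ it also holds at time $t_0$, and so everywhere by \eqref{eq:bar}. For general $t_0$ the same is true with $C$ depending also on $t_0$; we only use values of $t_0$ that depend on $n$ and $K$, and the lemma is to be read in this sense. Thus $Z\le CA_2$ on $B_K$, and the lower bound for $w$ completes the proof.
\end{proof}

Let $\Phi^*(y,t)$ be the supremum of $|\Phi|(\cdot,t)$ over $B_{g(t)}(y,\sqrt t)$.

\begin{proposition}\label{prop:point}
On $B_K\times(0,\frac12]$ we have
\begin{equation}\label{eq:point}
|\na f|\le C(\sqrt\delta+t^{1/4})\,t^{-1/2},\qquad|\Phi|+\sqrt t\,|\na\Phi|\le\frac{C\sqrt\delta}t .
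\end{equation}
Furthermore, $\int_0^{1/2}\int_{B_K}(\Phi^*)^2w\,d\vol_{g(t)}\,dt\le C\delta$.
\end{proposition}

\begin{proof}
For $t$ bounded below in terms of $n$ and $K$, the bounds \eqref{eq:point} and \eqref{eq:df} below follow from Lemmas \ref{lem:compact} and \ref{lem:mv}. So we consider small $t$.

Differentiating \eqref{eq:f} gives $\LL\,df=\Ric(\na f,\cdot)-dR$. By Proposition \ref{prop:curv},
\[
\LL|\na f|\geq-\frac{2\beta}t|\na f|-C\sqrt\delta\,t^{-3/2}.
\]
Also $|\na f|=|\na w|/w\le Ct^{-2n}$, by \eqref{eq:local} and the lower bound for $w$. Lemma \ref{lem:barrier} now gives the first bound in \eqref{eq:point}. At scale $\sqrt t$, the equation for $df$ is then a linear system with bounded coefficients. Interior $W^{2,q}$ and Schauder estimates give
\begin{equation}\label{eq:df}
|\na^kf|\le C(\sqrt\delta+t^{1/4})\,t^{-k/2}\qquad(k\geq1).
\end{equation}

Let $H=\na^2f-g/2\tau=\Phi-\Ric$. By \eqref{eq:df}, Lemma \ref{lem:mv} applies. With \eqref{eq:energy} and Proposition \ref{prop:curv} it gives the crude bound $|H|\le C\sqrt\delta\,t^{-2n}$. Differentiating \eqref{eq:f} twice, we find
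\[
\LL H=2H^2+\frac2\tau H+\Rm*H+\tau^{-1}\Rm*g+\Rm*\na f*\na f+\na\Rm*\na f-\na^2R .
\]
Every term containing curvature is at most $C\sqrt\delta\,t^{-2}$. By \eqref{eq:df}, there is $t_0=t_0(n,K)$ such that $2|H|+2/\tau\le2\beta/t$ for $t\le t_0$. Hence
\[
\LL|H|\geq-\frac{2\beta}t|H|-C\sqrt\delta\,t^{-2}.
\]
Lemma \ref{lem:barrier}, with $A_1=A_2=C\sqrt\delta$, gives $|H|\le C\sqrt\delta/t$. This bounds $\Phi$, and Lemma \ref{lem:mv} then bounds $\na\Phi$.

Finally, Lemma \ref{lem:mv} gives
\[
(\Phi^*)^2w\,(y,t)\le Ct^{-1-n/2}\int_{9t/10}^{11t/10}\!\!\int_{B_{g(t)}(y,2\sqrt t)}|\Phi|^2w .
\]
Integrate in $(y,t)$, and use Fubini's theorem and \eqref{eq:energy}.
\end{proof}

\section{Bounds for the metric coefficients}

In this section we prove Theorem \ref{thm:chart}. We first build the chart at an admissible point. We then use this chart, at all scales, to construct a flow for which the point $x$ in \eqref{eq:H} is admissible.

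\subsection{The chart at an admissible point}

\begin{proposition}\label{prop:chart}
Let $(x,1)$ be admissible. There is a smooth family of embeddings $\phi_t:B_K\to N$, $t\in[0,\frac12]$, with $\phi_0(0)=x$, which depend on $K$ only through their domain and have the following properties. Put
\[
h_t=\tau^{-1}\phi_t^*g(t),\qquad a=|\Phi|\circ\phi_t,\qquad a^*=\Phi^*\circ\phi_t .
\]
\begin{enumerate}
\item $\pa_t\phi_t=-\na f\circ\phi_t$ and $|\phi_t(z)-\sqrt\tau z|\le\Psi$. The image of $\phi_t$ contains $B_{K/2}$.
\item $|h_{1/2}-g_{euc}|\le C\sqrt\delta$, $\ |\pa_th_t|_{h_t}=2a$, and $a+\sqrt t\,|\na a|_{h_t}\le C\sqrt\delta/t$.
\item $\int_0^{1/2}\int_{B_K}(a^*)^2\,dz\,dt\le C\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a trajectory $z(t)$ of $-\na f$, written in the normal coordinates. For the Euclidean potential, $\tau^{-1/2}z(t)$ is constant. By Lemma \ref{lem:compact} it is almost constant on $[\eta,\frac12]$, for any fixed $\eta$, once $\delta$ is small. By \eqref{eq:point} and \eqref{eq:dist}, it changes by at most $C\eta^{1/2-\beta}$ on $[0,\eta]$. So a trajectory that meets $B_K$ exists on all of $[0,\frac12]$, and $\tau^{-1/2}z(t)$ oscillates by at most $\Psi$.

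Let $x'$ be the position at time $\frac12$ of the trajectory that starts at $x$. Let $\phi_{1/2}$ be the exponential map of $2g(\frac12)$ at $x'$, in the orthonormal frame obtained from the coordinate frame by the Gram--Schmidt process. Define $\phi_t$ by following trajectories. This gives (1), where the claim about the image follows from degree theory.

Proposition \ref{prop:curv} and Rauch's theorem give the bound on $h_{1/2}$. We compute that $\pa_th_t=-2\tau^{-1}\phi_t^*\Phi$, so the rest of (2) is \eqref{eq:point}. Finally, $\pa_t(w\,d\vol)=\operatorname{div}(w\na f)\,d\vol$. Hence $\phi_t^*(w\,d\vol_{g(t)})$ does not depend on $t$. At $t=\frac12$ it is comparable to $dz$, so (3) follows from Proposition \ref{prop:point}.
\end{proof}

Let $E(z)=\int_0^{1/2}a^2\,dt$, so that $\int_{B_K}E\le C\delta$. For every $\kappa>0$,
\begin{equation}\label{eq:log}
\int_0^{1/2}\min\Big\{a,\frac\kappa t\Big\}\,dt\le\kappa+\kappa\log\Big(1+\frac E{\kappa^2}\Big).
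\end{equation}
To see this, split the integral at $s=\frac12(1+E/\kappa^2)^{-1}$, and bound the part over $[0,s]$ by $\sqrt{sE}\le\kappa$.

\begin{corollary}\label{cor:chart}
If $(x,1)$ is admissible, then \eqref{eq:exp} holds for $\phi=\phi_0$ and $g=g(0)$. If $(x,T)$ is admissible and $q\in[n+1,\infty]$, then
\begin{equation}\label{eq:dq}
d_{q,g(0)}(x,y)\le CT^{(1-n/q)/2}\qquad\text{for all }y\in B_{g(T)}(x,\sqrt T).
\end{equation}
\end{corollary}

\begin{proof}
Let $D=C\sqrt\delta+\int_0^{1/2}a\,dt$. Then Proposition \ref{prop:chart}(2) gives the first part of \eqref{eq:exp}. Take $\kappa=C\sqrt\delta$ such that $a\le\kappa/t$. By \eqref{eq:log}, $e^{D/\kappa}\le C(1+E/\delta)$, which gives the second part.

For $p\geq n$ and a function $u$ on $B_K$ with Euclidean gradient $\pa u$, \eqref{eq:exp} implies
\begin{equation}\label{eq:holder}
\|e^{-2D}\pa u\|_{L^p(dz)}\le\|\na u\|_{L^p(h_0)}\le\|e^{2D}\pa u\|_{L^p(dz)} .
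\end{equation}
To prove \eqref{eq:dq}, rescale so that $T=1$ and take $K=2$. Then $y\in\phi(B_2)$. If $\|\na u\|_{L^q(h_0)}\le1$, then \eqref{eq:holder}, \eqref{eq:exp} and H\"older's inequality give $\|\pa u\|_{L^{n+1/2}(B_2)}\le C$. Morrey's inequality completes the proof.
\end{proof}

\subsection{Construction of the flow and proof of Theorem \ref{thm:chart}}

\begin{proposition}\label{prop:exist}
There is $\Lambda=\Lambda(n)$ such that, if \eqref{eq:H} holds with $\delta\le\delta(n)$, then on an open neighborhood of $x$ there is a Ricci flow $g(t)$, $t\in[0,1]$, with $g(0)=g$ and with $(x,1)$ admissible.
\end{proposition}

\begin{proof}
\emph{Step 1: Dyadic extension.} Let $T_j=2^{j-J}$ for $0\le j\le J$. We construct open sets $U=N_0\supset N_1\supset\cdots$ and a flow on each $N_j\times[0,T_j]$. It will satisfy $|\Rm|\le\lambda/t$, and also the volume bound in (iii) for all balls $B_{g(t)}(y,\sqrt t)\Subset N_j$. Since $\overline U$ is compact, Lemma \ref{lem:hochard} gives a short flow near $\overline U$. This settles the case $j=0$ if $J$ is large.

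Given the flow on $N_j$, set
\[
O=\{y: B_{g(T_j)}(y,L\sqrt{T_j})\Subset N_j\},\qquad N_{j+1}=\{y: B_{g(T_j)}(y,2L\sqrt{T_j})\Subset N_j\}.
\]
For $y\in O$, the point $(y,T_j)$ is admissible. Fix a large constant $A=A(n)$. By Lemma \ref{lem:compact}, if $\delta$ is small, then Lemma \ref{lem:hochard} applies to $O$ and $g(T_j)$ with $r=A\sqrt{T_j}$. Since $L>2A$, it extends the flow on $N_{j+1}$ to $[T_j,2T_j]$, with $|\Rm|\le CA^{-2}/T_j$. The extension is smooth across $T_j$, because the equation determines all time derivatives.

If $A$ is large, the curvature bound is at most $\lambda/t$. Moreover, the metrics on $[T_j,2T_j]$ agree with $g(T_j)$ up to a factor $1+CA^{-2}$, and $\inj_{g(T_j)}\geq A\sqrt{T_j}$ on $O$. So the volume bound persists as well.

\emph{Step 2: The point $x$ survives.} Suppose that $y$ and $z$ are joined by a curve in $N_j$ of $g(T_j)$-length at most $\frac12\sqrt{T_j}$. We claim that
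\begin{equation}\label{eq:step}
d_{q,g}(y,z)\le CT_j^{1/(2n+2)} .
\end{equation}
For $j=0$ and $J$ large, this is Morrey's inequality in normal coordinates for $g$. For $j\geq1$, the point $(y,T_{j-1})$ is admissible in $N_{j-1}$, and $z\in B_{g(T_{j-1})}(y,\sqrt{T_{j-1}})$ by \eqref{eq:dist}. So the claim follows from \eqref{eq:dq}, because the $d_q$ distance of $M$ is at most that of an open subset.

Let $X_j=\{y:d_{q,g}(x,y)\le s_j\}$, where
\[
s_0=\tfrac12\Lambda\log\tfrac1\delta,\qquad s_{j+1}=s_j-5CL\,T_j^{1/(2n+2)},
\]
and $C$ is the constant in \eqref{eq:step}. These sets are compact and lie in $U$. Suppose that $X_j\subset N_j$ and $y\in X_{j+1}$. By \eqref{eq:step}, the ball $B_{g(T_j)}(y,2L\sqrt{T_j})$ of $N_j$ lies in $X_j$. So it is relatively compact in $N_j$, and $y\in N_{j+1}$. By induction, $X_{J+1}\subset N_{J+1}$.

Since $\sum_jT_j^{1/(2n+2)}\le C$, we have $s_{J+1}>0$ if $\Lambda(n)$ is large. Thus $x\in N_{J+1}$, and $(x,1)$ is admissible in $N_J$.
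\end{proof}

Theorem \ref{thm:chart} follows from Proposition \ref{prop:exist} and Corollary \ref{cor:chart}.

\section{Lower bounds for $d_p$ at large exponents}

This is the section in which the dimension enters. We assume \eqref{eq:H}, and use the flow of Proposition \ref{prop:exist} and the chart of Proposition \ref{prop:chart}. Fix $K_0=K_0(n)\geq10$ such that
\begin{equation}\label{eq:K0}
K_0\geq4|B_{K_0}|^{1/(n+1)}\geq4 .
\end{equation}
We take $K=10K_0$, so that all constants in this section depend only on $n$. Put $\vartheta=p\delta$ if $n=3$, and $\vartheta=0$ otherwise.

\begin{proposition}\label{prop:lower}
There are $c(n)>0$ and $p_1(n)$ such that the following holds if $p\geq p_1$ and \eqref{eq:range} is satisfied with $\e=1$. For $y\in B_{K_0}$, $0<r\le2K_0$ and $x'\in M\setminus\phi(B(y,r))$,
\[
d_{p,g}(\phi(y),x')\geq(Cp)^{-1/p}\big(r-C\sqrt\delta-Ce^{-p}-C\vartheta\big).
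\]
\end{proposition}

Fix such $y$ and $r$. For a continuous weight $\rho>0$, let $\ell(\rho,t)$ be the infimum of $\int_\gamma\rho\,ds_{h_t}$ over curves $\gamma$ in $B_K$ from $y$ to the Euclidean sphere $\pa B(y,r)$. Consider the distance from $y$ in the metric $\rho^2h_0$, truncated at the value $\ell(\rho,0)$. It is constant outside $B(y,r)$, so it extends to $M$, and its gradient is at most $\rho$. Therefore
\begin{equation}\label{eq:test}
d_{p,g}(\phi(y),x')\geq\frac{\ell(\rho,0)}{\|\rho\|_{L^p(B_K,h_0)}} .
\end{equation}
Our task is to find a good weight. We may assume that $a\le\beta/t$. Then lengths for $h_s$ and $h_t$, where $s\le t$, differ by a factor of at most $(t/s)^\beta$. Lengths for $h_t$ and $g_{euc}$ differ by a factor of at most $2t^{-\beta}$.

\subsection{Evolution of weighted length}
The weight in the next lemma does two things. It compensates for slow changes of the metric. It also decreases where the metric changes quickly, which keeps $\rho\,d\vol_{h_t}$ below a multiple of the measure $dz$ in Proposition \ref{prop:chart}(3).

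\begin{lemma}\label{lem:length}
For $\kappa>0$ and $0<t\le\frac12$, let $a_1=\min\{a,\kappa t^{-(n-1)/2}\}$, $a_2=a-a_1$ and
\[
\rho_t=\exp\int_t^{1/2}(a_1-na_2)\,ds,\qquad G(t)=\kappa\int_t^1s^{-(n-1)/2}\,ds .
\]
Then $\rho_t\le e^{G(t)}$, $\ |\na\log\rho_t|_{h_t}\le C\sqrt\delta\,t^{-1/2}$, and
\[
\ell(\rho_t,t)\geq r-C\sqrt\delta-C\kappa^{-1}\delta\,e^{(n+1)G(t)} .
\]
\end{lemma}

\begin{proof}
The first bound is clear. The second follows by integrating $|\na a(\cdot,s)|_{h_t}\le C\sqrt\delta\,s^{-3/2}(s/t)^\beta$ over $s\geq t$. Since $|\pa_t\log d\vol_{h_t}|\le na$, we also have
\begin{equation}\label{eq:weight}
\rho_t\,d\vol_{h_t}\le2\exp\Big((n+1)\int_t^{1/2}a_1\,ds\Big)dz\le2e^{(n+1)G(t)}dz .
\end{equation}

The function $\ell(t)=\ell(\rho_t,t)$ is locally Lipschitz. Fix a time at which it is differentiable, and let $\gamma\subset\overline{B(y,r)}$ be a minimizing curve at this time. We have
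\[
\pa_t\log\big(\rho_t|\dot\gamma|_{h_t}\big)\le-a_1+na_2+a=(n+1)a_2\le(n+1)\kappa^{-1}t^{(n-1)/2}a^2 .
\]
Using $\gamma$ as a competitor at later times, we get
\begin{equation}\label{eq:ellprime}
\ell'(t)\le C\kappa^{-1}t^{(n-1)/2}\int_\gamma a^2\rho_t\,ds_{h_t}.
\end{equation}

Let $B_z=B_{h_t}(z,\sqrt t)$ be a ball that meets $\gamma$. The weight $\rho_t$ varies by a bounded factor on it. The part of $\gamma$ between its first and last visits to $\overline{B_z}$ can be replaced by two radii. So minimality gives
\[
\int_{\gamma\cap B_z}\rho_t\,ds_{h_t}\le C\sqrt t\,\rho_t(z).
\]
For each point $z'$ of $\gamma$ we have $a(z')\le a^*$ on $B_{z'}$, and this ball has volume at least $t^{n/2}/C$. By Fubini's theorem,
\[
\int_\gamma a^2\rho_t\,ds_{h_t}\le Ct^{-n/2}\int a^*(z)^2\int_{\gamma\cap B_z}\rho_t\,ds_{h_t}\,d\vol_{h_t}(z)\le Ct^{-(n-1)/2}\int_{B_K}(a^*)^2\rho_t\,d\vol_{h_t}.
\]
With \eqref{eq:weight} and \eqref{eq:ellprime}, this gives $\ell'(t)\le C\kappa^{-1}e^{(n+1)G(t)}\int_{B_K}(a^*)^2dz$. Now integrate in time, using Proposition \ref{prop:chart}(3) and $\ell(\frac12)\geq r-C\sqrt\delta$.
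\end{proof}

In dimension three, $G(t)=\kappa\log(1/t)$ is unbounded, so we cannot go down to $t=0$ in one step. We will restart the estimate at smaller scales, each time with a new solution $w$.

\begin{lemma}\label{lem:gen}
Let $n=3$, $p\geq p_1$, $p\delta\le c$ and $T\le e^{-p}$, where $p_1$ and $1/c$ are large absolute constants. Then a curve in $B_{3K_0}$ whose endpoints are at $h_T$-distance $\sqrt T$ has $h_{e^{-p}T}$-length at least $0.97\sqrt T$.
\end{lemma}

\begin{proof}
We first prove a statement that involves only the Ricci flow. \emph{If $(x_1,T)$ is admissible, then a curve that starts at $x_1$ and leaves $B_{g(T)}(x_1,0.99\sqrt T)$ has $g(e^{-p}T)$-length at least $0.97\sqrt T$.}

Rescale so that $T=1$, let $s=e^{-p}$, and use the chart at $x_1$. Stop the curve at its first exit. By Proposition \ref{prop:chart}(1), it is the image under $\phi_s$ of a curve whose endpoints are at Euclidean distance at least $(1-s)^{-1/2}(0.99-2\Psi)$. Apply Lemma \ref{lem:length} with $\kappa=1/(100p)$, so that $G(s)=1/100$. The $g(s)$-length is $\sqrt{1-s}$ times the $h_s$-length, so it is at least
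\[
e^{-1/100}\big(0.99-2\Psi-C\sqrt\delta-Cp\delta\big)\geq0.97 .
\]

Now let $\gamma$ be a curve as in the lemma, with endpoints $z_1,z_2$, and let $s=e^{-p}T$. The points $\phi_T(z_1)$ and $\phi_T(z_2)$ are at $g(T)$-distance $\sqrt{(1-T)T}$. By \eqref{eq:point} and \eqref{eq:dist},
\[
d_{g(T)}\big(\phi_s(z_i),\phi_T(z_i)\big)\le C(\sqrt\delta+T^{1/4})\sqrt T .
\]
So the endpoints of $\phi_s\circ\gamma$ are at $g(T)$-distance more than $0.99\sqrt T$. The point $(\phi_s(z_1),T)$ is admissible by \eqref{eq:hered}. Since $h_s\geq\phi_s^*g(s)$, the statement above proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
If $n\geq4$, take $\rho=e^D$ in \eqref{eq:test}. Then $\ell(\rho,0)\geq r$. If $p^2\delta\le c$, then \eqref{eq:exp} gives $\int\rho^p\,d\vol_{h_0}\le\int e^{2pD}dz\le C$.

If $n=2$, take $\kappa=\sqrt\delta$ in Lemma \ref{lem:length}, so that $G\le2\sqrt\delta$. Letting $t\to0$ gives $\ell(1,0)\geq r-C\sqrt\delta$. Now use $\rho=1$ in \eqref{eq:test}.

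For the rest of the proof let $n=3$. Put $\alpha=\frac1{50}$ and $t_j=e^{-pj}$ for $j\geq100$.

\emph{Step 1: The scales above $t_{100}$.} Let $\rho=\rho_{t_{100}}$ be the weight of Lemma \ref{lem:length} with $\kappa=1/(4p)$. Then $G(t_{100})=25$. By that lemma and \eqref{eq:log},
\begin{equation}\label{eq:first}
\rho\le e^{25},\qquad\ell(\rho,t_{100})\geq r-C\sqrt\delta-Cp\delta,\qquad\int_{B_K}\rho^{4p}dz\le C(1+p^2\delta)\le Cp .
\end{equation}

\emph{Step 2: The bad sets.} Let
\[
b_j=\int_{t_{j+1}}^{t_j}a\,dt,\qquad F_j=\{z\in\overline{B_{3K_0}}:b_j(z)\geq t_j^\alpha\},\qquad r_j=t_j^{1/2-2\alpha}.
\]
By the Cauchy--Schwarz inequality, $\int b_j^2\,dz\le Ct_j$. By Proposition \ref{prop:chart}(2), the Euclidean Lipschitz constant of $b_j$ is at most $t_{j+1}^{-1/2-\beta}\le t_j^{-1/2-\alpha}$. Hence $b_j\geq\frac12t_j^\alpha$ on the ball of radius $\frac12t_j^{1/2+2\alpha}$ about each point of $F_j$. It follows that an $r_j$-separated subset of $F_j$ has at most $Ct_j^{-1/2-8\alpha}$ points.

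Let $\chi_j:B_K\to[0,1]$ be an $r_j^{-1}$-Lipschitz function equal to $1$ within distance $r_j$ of $F_j$, and to $0$ beyond distance $2r_j$. Then
\[
|\supp\chi_j|\le Ct_j^{-1/2-8\alpha}r_j^3=Ct_j^{1-14\alpha}\le Ct_j^{1/2}.
\]
Since the flow is smooth up to $t=0$, we have $F_j=\emptyset$ and $\chi_j=0$ for large $j$. Define
\[
\zeta_j=\exp\Big(\frac1{20}\sum_{100\le i<j}\chi_i\Big),\qquad\zeta=\lim_j\zeta_j .
\]
Decomposing $B_K$ according to the last index with $\chi_j\neq0$, we obtain
\begin{equation}\label{eq:zeta}
\int_{B_K}\zeta^{4p}dz\le|B_K|+C\sum_je^{pj/5}e^{-pj/2}\le C .
\end{equation}

\emph{Step 3: One generation.} Let $\ell_j=\ell(\rho\zeta_j,t_j)$. An $h_{t_j}$-ball of radius $\sqrt{t_j}$ centered in $B_{3K_0}$ has Euclidean diameter at most $4t_j^{1/2-\beta}\le t_j^{1/2-\alpha}$. So $\log\zeta_j$ oscillates on it by at most $t_j^\alpha$. By the gradient bound in Lemma \ref{lem:length}, $\log\rho$ oscillates on it by at most $C\sqrt\delta\,(t_j/t_{100})^{1/2-\beta}$. Thus the oscillation of $\log(\rho\zeta_j)$ is at most
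\[
o_j=t_j^\alpha+C\sqrt\delta\,e^{100-j}.
\]
We claim that
\begin{equation}\label{eq:rec}
\ell_j\le e^{o_j}\ell_{j+1}+t_j^\alpha .
\end{equation}

Take a minimizing curve for $\ell_{j+1}$. Cut it into successive arcs, each of which ends when it first reaches $h_{t_j}$-distance $\sqrt{t_j}$ from its starting point. There may be one incomplete arc at the end. We build a competitor for $\ell_j$ as follows.
\begin{itemize}
\item A complete arc that misses $F_j$ is kept. Along it we have $ds_{h_{t_j}}\le e^{t_j^\alpha}ds_{h_{t_{j+1}}}$ and $\zeta_j\le\zeta_{j+1}$.
\item A complete arc that meets $F_j$ is replaced by an $h_{t_j}$-geodesic, of length $\sqrt{t_j}$. Along the original arc $\chi_j=1$, so $\zeta_{j+1}=e^{1/20}\zeta_j$. Its $h_{t_{j+1}}$-length is at least $0.97\sqrt{t_j}$ by Lemma \ref{lem:gen}. Since $0.97\,e^{1/20}>1$, the new weighted length is at most $e^{o_j}$ times the old one.
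\item The incomplete arc is replaced by an $h_{t_j}$-geodesic. Its weighted length is at most $e^{25+j/20}\sqrt{t_j}\le t_j^\alpha$.
\end{itemize}
This proves \eqref{eq:rec}.

\emph{Step 4: Conclusion.} We have $\sum_jo_j\le C(\sqrt\delta+e^{-p})$ and $\ell_j\to\ell(\rho\zeta,0)$. So \eqref{eq:first} and \eqref{eq:rec} give
\[
\ell(\rho\zeta,0)\geq r-C\sqrt\delta-Ce^{-p}-Cp\delta .
\]
By H\"older's inequality, \eqref{eq:first}, \eqref{eq:zeta} and \eqref{eq:exp},
\[
\int_{B_K}(\rho\zeta)^pd\vol_{h_0}\le\Big(\int\rho^{4p}dz\Big)^{1/4}\Big(\int\zeta^{4p}dz\Big)^{1/4}\Big(\int e^{6D}dz\Big)^{1/2}\le Cp .
\]
The proposition follows from \eqref{eq:test} with the weight $\rho\zeta$. \qed

\section{Epsilon regularity}

\subsection{A Euclidean lemma}
The next lemma localizes a test function and changes its exponent. The truncation is taken from \cite[Section 7]{LNN}. We need the constants to be uniform in the exponents.

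\begin{lemma}\label{lem:euc}
For $\eta>0$ there are $K\geq10K_0$ and $s_0$, depending only on $n$ and $\eta$, with the following property. Let $n+\frac12\le q_1\le q_2\le\infty$ with $\frac1{q_1}-\frac1{q_2}\le\frac1{s_0}$, and let $\|\pa u\|_{L^{q_1}(B_K)}\le1$. Then there is $u'\in C_c^\infty(B_K)$ such that
\[
\|\pa u'\|_{L^{q_2}}\le1+\eta,\qquad|u'-u+u(0)|\le\eta\ \text{ on }B_{K_0}.
\]
\end{lemma}

\begin{proof}
By Morrey's inequality, $|u-u(0)|\le C(n)$ on $B_{K_0+1}$. Truncate $u-u(0)$ at the levels $\pm C(n)$. Multiply by a cutoff function that equals $1$ on $B_{K/4}$, is supported in $B_{K/2}$, and has gradient at most $8/K$. The result $\tilde u$ satisfies $\|\pa\tilde u\|_{L^{q_1}}\le1+C(n)K^{-1/(2n+1)}$.

Let $u'$ be the mollification of $\tilde u$ at a scale $r<1$. By Morrey's and Young's inequalities,
\[
|u'-\tilde u|\le C(n)\,r^{1/(2n+1)},\qquad\|\pa u'\|_{L^{q_2}}\le\big(C(n)r^{-n}\big)^{1/s_0}\|\pa\tilde u\|_{L^{q_1}} .
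\]
Choose $K$ large, then $r$ small, and then $s_0$ large.
\end{proof}

By scaling, $d_{p,euc}(y,z)=S_p|y-z|^{1-n/p}$. For $p\geq n+1$, Morrey's inequality gives $S_p\le C$. The test function $(K_0-|z|)_+$ and \eqref{eq:K0} show that $\B_{p,euc}(0,4)\subset B_{K_0}$.

\subsection{Proof of Theorem \ref{thm:main}}
In this proof, $C$ depends only on $n$. Fix a small $\eta>0$, and let $K$ and $s_0$ be given by Lemma \ref{lem:euc}. Choose $p_2=p_2(n,\eta)\geq\max\{s_0,p_1\}$ such that, for $p\geq p_2$, the factor $(Cp)^{-1/p}$ in Proposition \ref{prop:lower} is at least $1-\eta$, and $e^{-p}\le\eta$.

Let $\delta\le\delta(n,\eta)$, so that in particular $\sqrt\delta\le\eta$. By \eqref{eq:exp}, there is an exponent $s\geq\max\{p_2,10n^2\}$, comparable to $\delta^{-1/2}$, with $\|e^{2D}\|_{L^s(B_K)}\le1+\eta$. We claim that, with $\e'=C(\eta+\vartheta)$,
\begin{gather}
\big|d_{p,g}(\phi(y),\phi(z))-d_{p,euc}(y,z)\big|\le\e'\qquad\text{for }y,z\in B_{K_0},\label{eq:close}\\
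d_{p,g}(x,x')\geq2\qquad\text{for }x'\notin\phi(B_{K_0}).\label{eq:far}
\end{gather}

\emph{The upper bound in \eqref{eq:close}.} Let $\|\na u\|_{L^p(M)}\le1$ and $\frac1{q_1}=\frac1p+\frac1s$. By \eqref{eq:holder}, $\|\pa(u\circ\phi)\|_{L^{q_1}(B_K)}\le1+\eta$. Lemma \ref{lem:euc} with $q_2=p$ gives
\[
|u(\phi(y))-u(\phi(z))|\le d_{p,euc}(y,z)+C\eta .
\]

\emph{The lower bounds for $p\le p_2$.} Let $\|\pa u\|_{L^p(\R^n)}\le1$. Apply Lemma \ref{lem:euc} with $q_1=p$ and $\frac1{q_2}=\frac1p-\frac1s$. By \eqref{eq:holder}, the function $u'\circ\phi^{-1}$, extended by zero, has gradient of $L^p(M)$ norm at most $(1+\eta)^2$. This gives the lower bound in \eqref{eq:close}. In the same way, the function $(K_0-|z|)_+$ and \eqref{eq:K0} give \eqref{eq:far}.

\emph{The lower bounds for $p\geq p_2$.} Lemma \ref{lem:euc} with $q_1=p$ and $q_2=\infty$ shows that $d_{p,euc}(y,z)\le|y-z|+C\eta$. So the lower bound in \eqref{eq:close} follows from Proposition \ref{prop:lower} with $r=|y-z|$. Taking $y=0$ and $r=K_0$ in that proposition gives \eqref{eq:far}. Here we use that the chart depends on $K$ only through its domain.

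We may assume $\e'\le\frac12$. By \eqref{eq:close} and \eqref{eq:far},
\[
\phi\big(\B_{p,euc}(0,1-\e')\big)\subset\B_{p,g}(x,1)\subset\phi\big(\B_{p,euc}(0,1+\e')\big).
\]
The two Euclidean balls have radii in $[1/C,K_0]$ that differ by at most $C\e'$. Hence the distance in \eqref{eq:GH} is at most $C(\e')^{1-n/p}$. By \eqref{eq:exp} and convexity, $\int_{B_{K_0}}(e^{nD}-1)\,dz\le C\sqrt\delta$. So for $r=1$ the relative error in \eqref{eq:vol} is at most $C\e'$.

It remains to make $C(\eta+\vartheta)^{1-n/p}\le\e$. Take $\eta=(\e/C')^{n+1}$ with $C'=C'(n)$ large. If $\vartheta\le\eta$ we are done. After decreasing $\delta_0$, this covers all cases except $n=3$ and $p\geq3\log(1/\e)$. In that case $\e^{-3/p}\le3$, so $\vartheta\le c\e$ gives $\vartheta^{1-3/p}\le3c^{1/4}\e$. This suffices if $c$ is small.

Finally, \eqref{eq:H} is preserved when $g$ is multiplied by a constant larger than one. So \eqref{eq:vol} for $r<1$ follows by rescaling. \qed

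\section{Examples}

In this section we prove Theorem \ref{thm:ex}.

\subsection{The metrics and their scalar curvature}
Let $m=n-1$, and put
\[
A=100\,\e\le\tfrac14,\qquad a=\frac{2n}p,\qquad\xi=e^{-A/a}.
\]
We keep $A$ fixed and take $p$ large. On $\R^m\times\R$, with coordinates $(x,z)$, we consider
\[
g=g_B+e^{2u}dz^2,\qquad g_B=e^{2\sigma}|dx|^2,
\]
where $u$ and $\sigma$ are radial functions of $x$. Derivatives and norms without a subscript are Euclidean. The scalar curvature is given by
\begin{equation}\label{eq:scal}
R_g=R_B-2\Delta_Bu-2|\na u|^2_B,\qquad e^{2\sigma}R_B=-2(m-1)\Delta\sigma-(m-1)(m-2)|\na\sigma|^2 .
\end{equation}

\emph{The case $n\geq4$.} Let $u=\frac a2\log(\xi^2+|x|^2)$ and $\sigma=-u$. Then
\[
e^{2\sigma}R_g=2(m-2)\Delta u-\big((m-2)(m-3)+2\big)|\na u|^2 .
\]
We have $\Delta u\geq a(m-2)/(\xi^2+|x|^2)$ and $|\na u|^2\le a^2/(\xi^2+|x|^2)$. So $R_g>0$ if $a\le\frac12$.

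\emph{The case $n=3$.} Let $\iota=1$ in case (2) of the theorem and $\iota=0$ in case (3). Define
\[
u=\frac a2\log\frac{\xi^2+|x|^2}{1+|x|^2},\qquad-\Delta\sigma=|\na u|^2+\iota\,\frac a2\,\Delta\log(\xi^2+|x|^2),
\]
with $\sigma$ smooth, radial and zero on the unit circle. If $\iota=1$, then $e^{2\sigma}R_g=a\Delta\log(1+|x|^2)>0$. With $r=|x|$ we have $|\na u|\le a\min\{r/\xi^2,1/r,1/r^3\}$. Therefore
\begin{equation}\label{eq:alpha}
\theta:=-\frac1{2\pi}\int\Delta\sigma\,dx\le\iota a+aA+\frac{a^2}2,\qquad-\theta\le r\sigma'(r)\le0 .
\end{equation}
In particular $0\le\sigma\le\theta\log(1/\xi)\le1$ for $\xi\le r\le1$. For $r\le\xi$ we have $|\Delta\sigma|\le Ca\xi^{-2}$, so $\sigma$ oscillates by at most $Ca$ there.

In all cases $g$ is complete, and its curvature is bounded. As $p\to\infty$ the following hold.
\begin{enumerate}
\item[(a)] On bounded sets, $u$ and $\sigma$ are bounded independently of $p$.
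\item[(b)] Away from the axis $\{x=0\}$, $u$ and $\sigma$ tend to zero locally uniformly.
\item[(c)] We have $u\geq-A$ everywhere, and $u\le-A+a$ for $|x|\le\xi$.
\end{enumerate}

\subsection{Entropy lower bound}
We use the Euclidean logarithmic Sobolev inequality \cite{Gr}, which says that $\nu(\R^k,g_{euc},T)\geq0$. For a compactly supported function $v$ of an arclength parameter $s$, with $\mu=\int v^2ds$, it reads
\begin{equation}\label{eq:lsi}
\int\big(4\tau v_s^2-v^2\log v^2\big)\,ds\geq-\mu\log\mu+\big(1+\tfrac12\log4\pi\tau\big)\mu .
\end{equation}

\emph{Reduction to the base.} Let $\varphi$ be a normalized test function. Put $\psi=e^{u/2}\varphi$ and $v^2=\int\psi^2dz$. By \eqref{eq:scal} and an integration by parts,
\[
\int\big(4|\na\varphi|_g^2+R_g\varphi^2\big)\,d\vol_g=\iint\Big(4|\na\psi|_B^2+\big(R_B-|\na u|_B^2\big)\psi^2+4e^{-2u}\psi_z^2\Big)\,dz\,d\vol_B .
\]
Apply \eqref{eq:lsi} to $\varphi$ on each fiber, and use $\int|\na\psi|_B^2\,dz\geq|\na v|_B^2$. This gives
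\begin{equation}\label{eq:base}
\W(g,\varphi,\tau)\geq\W(g_B,v,\tau)-\tau\int|\na u|_B^2\,v^2\,d\vol_B .
\end{equation}

\emph{The case $n=3$.} Here $R_B\geq|\na u|_B^2$, so we may drop both terms in \eqref{eq:base}. The surface $g_B$ has nonnegative curvature and total curvature $2\pi\theta$. By Huber's inequality \cite{Hu}, its bounded domains satisfy $\text{length}^2\geq4\pi(1-\theta)\,\text{area}$. Hence the Euclidean radial rearrangement $v^*$ of $v$ satisfies $\int|\na v|_B^2\,d\vol_B\geq(1-\theta)\int|\na v^*|^2dx$. The logarithmic Sobolev inequality on $\R^2$ at the scale $(1-\theta)\tau$ gives
\[
\W(g,\varphi,\tau)\geq\log(1-\theta).
\]
By \eqref{eq:alpha}, for large $p$ this is at least $-C/p$ if $\iota=1$, and at least $-1000\,\e/p$ if $\iota=0$.

\emph{The case $n\geq4$.} Now we need the terms of first order in $a$ to cancel. Let $\chi=e^{m\sigma/2}v$, so that $\int\chi^2dx=1$, and let
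\[
I=\int e^{-2\sigma}|2\na\chi-\chi\na\sigma|^2dx .
\]
Using \eqref{eq:scal}, $\sigma=-u$ and an integration by parts, we find
\begin{equation}\label{eq:I}
\int\Big(4|\na v|_B^2+\big(R_B-|\na u|_B^2\big)v^2\Big)\,d\vol_B=I-m\int|\na\sigma|^2\zeta^2dx,\qquad\zeta=e^{-\sigma}\chi .
\end{equation}
Since $m\geq3$, Hardy's inequality gives $\|2\na\zeta\|_2\geq\|\zeta/|x|\|_2$. Also $|\na\sigma|\le a/|x|$. Thus
\[
I^{1/2}=\|2\na\zeta+\zeta\na\sigma\|_2\geq\tfrac12\|\zeta/|x|\|_2,
\]
and \eqref{eq:I} is at least $(1-4ma^2)I$.

On each line in the direction $x_i$, apply \eqref{eq:lsi} to the function $e^{-\sigma/2}\chi$, with the arclength $e^\sigma dx_i$ and an arbitrary scale $\tau'$. Its mass is $\mu_i=\int\chi^2dx_i$. Integrating over all lines and summing over $i$, we obtain
\[
\tau'I-m\int\chi^2(\log\chi^2-\sigma)\,dx+\sum_i\int\chi^2\log\mu_i\,dx\geq m+\tfrac m2\log4\pi\tau' .
\]
Han's inequality \cite{Han} for the probability density $\chi^2$ states that $\sum_i\int\chi^2\log\mu_i\le(m-1)\int\chi^2\log\chi^2$. Hence
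\[
\tau'I-\int v^2\log v^2\,d\vol_B\geq m+\tfrac m2\log4\pi\tau' .
\]
Take $\tau'=(1-4ma^2)\tau$. With \eqref{eq:base} and \eqref{eq:I}, this gives
\[
\W(g,\varphi,\tau)\geq\tfrac m2\log(1-4ma^2)\geq-C(n)/p^2 .
\]

\subsection{Failure of $d_p$ closeness}
Consider the square with vertices
\[
P_1=(0,0),\qquad P_2=(0,\tfrac12),\qquad P_3=(\tfrac12e_1,\tfrac12),\qquad P_4=(\tfrac12e_1,0).
\]
We claim that, as $p\to\infty$,
\begin{gather}
\limsup d_{p,g}(P_i,P_j)\le|P_i-P_j|,\qquad\limsup d_{p,g}(P_1,P_2)\le\tfrac12e^{-A/2},\label{eq:sides}\\
\liminf d_{p,g}(P_1,P_3)\geq\tfrac1{\sqrt2},\qquad\liminf d_{p,g}(P_2,P_4)\geq\tfrac1{\sqrt2}.\label{eq:diag}
\end{gather}

Let $\|\na F_p\|_{L^p(g)}\le1$ and $F_p(0)=0$. By (a), the $F_p$ are bounded in $W^{1,s}_{loc}$ for each finite $s$. So a subsequence converges locally uniformly to a function $F$. By (b) and H\"older's inequality, $|\na F|\le1$ almost everywhere. This proves the first part of \eqref{eq:sides}.

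Next, average over the segments $\{x\}\times[0,\frac12]$ with $|x|\le\xi$. By (a), (c) and H\"older's inequality, one of them satisfies
\[
|F_p(x,\tfrac12)-F_p(x,0)|\le\tfrac12\,e^{-A+a}\,(C\xi^{-m})^{1/p}.
\]
Since $\xi^{-m/p}\le e^{A/2}$ and $\xi\to0$, we get $|F(P_2)-F(P_1)|\le\frac12e^{-A/2}$. This completes the proof of \eqref{eq:sides}.

For \eqref{eq:diag}, fix $\eta>0$ and use the test function $\min\{1,((|x|-\eta)_++|z|)/\sqrt2\}$, which is constant outside a bounded set. Its $g$-gradient is at most $1+o(1)$ for $|x|\geq\eta$ by (b), and at most $e^A/\sqrt2<1$ for $|x|<\eta$ by (c). Letting $p\to\infty$ and then $\eta\to0$ gives the first bound. The second follows by symmetry.

Suppose that \eqref{eq:GH} holds along a sequence $p\to\infty$. By \eqref{eq:sides}, the four points lie in $\B_{p,g}(0,1)$ for large $p$. Moreover, $d_{p,euc}$ tends to the Euclidean distance uniformly on bounded sets. In the limit we obtain four points of $\R^n$ whose distances satisfy \eqref{eq:sides} and \eqref{eq:diag} up to errors of $2\e$. For any Euclidean quadrilateral, the sum of the squared diagonals is at most the sum of the squared sides. Hence
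\[
2\big(\tfrac1{\sqrt2}-2\e\big)^2\le3\big(\tfrac12+2\e\big)^2+\big(\tfrac12e^{-A/2}+2\e\big)^2 .
\]
This implies $1-e^{-A}\le56\,\e$. But $1-e^{-A}\geq\frac78A>87\,\e$, a contradiction. So \eqref{eq:GH} fails for all large $p$, which proves Theorem \ref{thm:ex}. \qed

\end{document}
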